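\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dotp}[2]{\langle #1 , #2 \rangle}
\newcommand{\Dh}{\Delta_{\mathrm{heavy}}}
\newcommand{\Dl}{\Delta_{\mathrm{light}}}

\title{Sparse Dimensionality Reduction via Light and Heavy Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparse Johnson-Lindenstrauss transform maps $n$ points from $\R^d$ to $O(\eps^{-2}\lg n)$ dimensions with distortion $1\pm\eps$, using a matrix with only $s$ non-zeros in each column. H{\o}gsgaard, Kamma, Larsen, Nelson and Schwiegelshohn (ICML'24) proved that for $d\le n$ one can take $s=O(\eps^{-1}(\lg n/\lg(1/\eps)+\lg^{2/3}n\lg^{1/3}d))$. Their proof combines two earlier sparse embedding theorems, a net argument, and an analysis of cross terms in several stages.

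We give a short proof from first principles. It splits the error according to the size of the products $x_ix_j$, and the only tail bound it needs is Markov's inequality. The same proof improves the sparsity to $s=O(\eps^{-1}(\lg n/\lg(1/\eps)+\sqrt{\lg n\lg d}))$.
\end{abstract}

\section{Introduction}
Many algorithms for high-dimensional data begin by mapping their input to fewer dimensions in a way that roughly keeps all Euclidean distances. Call $A\in\R^{m\times d}$ an \emph{$\eps$-JL matrix for $X\subset\R^d$} if
\[
  \|Au-Av\|^2\in(1\pm\eps)\|u-v\|^2\qquad\text{for all }u,v\in X,
\]
where $\|\cdot\|$ is the Euclidean norm. Johnson and Lindenstrauss~\cite{JL84} showed that for a set of $n$ points, a suitable random matrix with $m=O(\eps^{-2}\lg n)$ rows is likely to have this property.

Multiplying by a dense matrix is slow. One remedy is to give $A$ algebraic structure, as Ailon and Chazelle did~\cite{AC09}. Another is to make $A$ \emph{$s$-sparse}, meaning that no column has more than $s$ non-zeros. A vector $x$ with $\|x\|_0$ non-zero entries is then embedded in time $O(s\|x\|_0)$. Improving on Dasgupta, Kumar and Sarl\'os~\cite{DKS10}, Kane and Nelson~\cite{KN14} obtained $s=O(\eps^{-1}\lg n)$ with $m=O(\eps^{-2}\lg n)$. Shorter analyses were later found by Cohen, Jayram and Nelson~\cite{CJN18} and by Sk\'orski~\cite{Sko24}. Nelson and Nguyen~\cite{NN13} showed that for $n$ standard basis vectors, at most a factor $O(\lg(1/\eps))$ can be saved in this bound.

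\paragraph{More Points than Dimensions.}
H{\o}gsgaard, Kamma, Larsen, Nelson and Schwiegelshohn~\cite{HKLNS24} discovered that this factor can be saved when $n$ is much larger than $d$. Their main theorem says that for $d\le n$, the Kane--Nelson matrix with $m=O(\eps^{-2}\lg n)$ and
\begin{equation}\label{eq:old}
  s=O\left(\frac1\eps\left(\frac{\lg n}{\lg(1/\eps)}+\lg^{2/3}n\,\lg^{1/3}d\right)\right)
\end{equation}
is an $\eps$-JL matrix for any given $n$ points with probability $1-O(1/d)$. To our knowledge theirs is the only proof so far. Their paper also contains a lower bound and a result on subspace embeddings, which we do not reprove.

\subsection{Main Results}
We prove the following strengthening of their theorem, for the same random construction.

\begin{theorem}\label{th:main}
Let $0<\eps\le e^{-6}$, let $n,d\ge2$, and put $D=\min\{n,d\}$. There is a random $s$-sparse matrix $A\in\R^{m\times d}$ with
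\[
  m\le\frac{400\ln n}{\eps^2}
  \qquad\text{and}\qquad
  s\le\frac{40}{\eps}\max\left\{\frac{6\ln n}{\ln(1/\eps)},\ \sqrt{\ln n\ln D}\right\}
\]
that, for each set $X\subset\R^d$ of at most $n$ points, is an $\eps$-JL matrix for $X$ with probability at least $1-2/D$.
\end{theorem}

For $d\le n$ we have $\sqrt{\lg n\lg d}\le\lg^{2/3}n\lg^{1/3}d$, so Theorem~\ref{th:main} gives \eqref{eq:old} with the same target dimension and success probability.\footnote{The condition $d\le n$ is not displayed in Theorem~1 of the February 2023 version of \cite{HKLNS24}, but the proof there uses it. It can be relaxed to $d\le n^{O(1)}$ by applying Theorem~\ref{th:main} with $\max\{n,d\}$ in place of $n$. If $d=O(\eps^{-2}\lg n)$, the identity matrix suffices. Outside these ranges failure probability $O(1/d)$ is unattainable with $m=O(\eps^{-2}\lg n)$, since failure probability $\delta$ on every fixed vector requires $m=\Omega(\min\{d,\eps^{-2}\lg(1/\delta)\})$~\cite{JW13,KMN11}.}
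The second term is smaller by a factor $(\lg n/\lg d)^{1/6}$. The first term, which is the one in the lower bound of \cite{HKLNS24}, therefore dominates as soon as $\lg n\ge\lg d\cdot\lg^2(1/\eps)$. In \eqref{eq:old} this needs $\lg n\ge\lg d\cdot\lg^3(1/\eps)$. The proof, in Section~\ref{sec:upper}, invokes no earlier embedding theorem.

\section{Technical Overview}
We outline the earlier proof, then the new one, and then say where its ingredients come from.

\paragraph{Splitting Coordinates.}
The proof in \cite{HKLNS24} cuts a unit vector into a head, made of its largest coordinates, and a tail. Heads are handled by applying the Kane--Nelson theorem to a net, and tails by Jagadeesan's theorem on vectors with small coordinates~\cite{J19}. Neither theorem controls the inner product of the embedded head with the embedded tail. That term takes most of the work: a bound on the number of rows in which many head coordinates collide, a further split, and a separate concentration argument for each part.

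\paragraph{Splitting Pairs.}
We split pairs of coordinates instead. If $A$ has unit columns $a_1,\dots,a_d$ and $\|x\|=1$, then
\[
  \|Ax\|^2-1=2\sum_{i<j}x_ix_j\dotp{a_i}{a_j}.
\]
Partitioning this sum creates no cross term. Let $p=s/m$ be the density of $A$, and let $\lambda\ge1$ be the factor that we want to save over $s\approx\eps^{-1}\lg n$. Then $p\approx\eps/\lambda$, so we can afford an error of $O(p\lambda)$. We call a pair heavy if $|x_ix_j|>1/\lambda$, and light otherwise.

The sum of $|x_ix_j|$ over heavy pairs is at most $\lambda/2$. It is thus enough that all inner products between distinct columns are $O(p)$. This event does not involve $x$, and it is likely once $sp\gtrsim\lg d$.

For the light pairs we bound the moment generating function of one row's contribution at the point $\lambda$. We expand it into monomials in the entries of the row, where each distinct entry costs a factor $p$. Monomials in three or more entries contribute $O(p^2)$ in total, as long as $\lambda\le\frac16\ln(1/p)$. Monomials in two entries contribute $p^2\sum(\cosh(\lambda x_ix_j)-1)$. Over all pairs, this sum can be exponential in $\lambda$, as it is for $x=(e_1+e_2)/\sqrt2$. Over light pairs it is $O(\lambda^2)$, which is what we need. The two constraints $sp\gtrsim\lg d$ and $\lambda\lesssim\lg(1/p)$ give the two terms in Theorem~\ref{th:main}.

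\paragraph{Relation to Earlier Arguments.}
The insight that the hardest vectors should be paid for by a union bound depending on $d$ rather than $n$ is from \cite{HKLNS24}. The division into light and heavy pairs goes back to Kahn and Szemer\'edi's eigenvalue bound for random regular graphs~\cite{FKS89}. Tikhomirov~\cite{Tik26} applies it to the bilinear form $\dotp{y}{Ax}$ to bound the norm of a sparse embedding on a subspace. The bound on collisions between two columns appears in the code-based analysis of Kane and Nelson~\cite{KN14}, who also group monomials by their number of distinct entries. The closest precedent for Lemma~\ref{l:mgf} is Sk\'orski's analysis~\cite{Sko24}, which expands the moment generating function of the untruncated error in powers of $p$ and treats the $p^2$ term separately. Termwise comparison with Gaussian moments was used by Achlioptas~\cite{Ach03}, and the variance $O(1/\lg(1/p))$ that we compare with is the familiar sub-Gaussian scale of a Bernoulli variable~\cite{KS98}. Our contribution is to observe that removing the heavy pairs controls the only large term of the expansion, and that the collision bound pays for their removal.

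\section{Sparsity Upper Bound}\label{sec:upper}
This section contains the whole proof of Theorem~\ref{th:main}. Set
\[
  \lambda=\min\left\{\frac{\ln(1/\eps)}{6},\sqrt{\frac{\ln n}{\ln D}}\right\},\qquad
  p=\frac{1}{\lceil 9\lambda/\eps\rceil},\qquad
  s=\left\lceil\frac{3\ln n}{p\lambda^2}\right\rceil,\qquad
  m=\frac sp.
\]
These choices ensure that
\begin{equation}\label{eq:params}
  \lambda\ge1,\qquad 9p\lambda\le\eps\le e^{-6\lambda},\qquad sp\lambda^2\ge3\ln n,\qquad sp\ge3\ln D.
\end{equation}
Since $\ln n/(p\lambda^2)\ge(\ln D)/p\ge1$, we have $s\le4\ln n/(p\lambda^2)$. Together with $1/p\le10\lambda/\eps$, this gives $s\le40\ln n/(\eps\lambda)$ and $m\le400\eps^{-2}\ln n$, which are the bounds in the theorem.

We use the block construction of \cite{KN14}. Divide the $m$ rows into $s$ blocks of $1/p$ rows. Independently for each column and each block, put a uniformly random sign in one uniformly random row of the block, and zeros in its other rows. Call the resulting entries $\xi_{ri}\in\{-1,0,1\}$, and let $A=(\xi_{ri}/\sqrt s)$. The columns $a_1,\dots,a_d$ of $A$ are unit vectors with exactly $s$ non-zeros.

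\begin{notation}
For a unit vector $x\in\R^d$, let $H_x$ be the set of pairs $i<j$ with $|x_ix_j|>1/\lambda$, and let $L_x$ be the set of all other pairs $i<j$. Write
\[
  \Dh(x)=\sum_{(i,j)\in H_x}x_ix_j\dotp{a_i}{a_j},
  \qquad
  \Dl(x)=\sum_{(i,j)\in L_x}x_ix_j\dotp{a_i}{a_j}.
\]
\end{notation}

Fix $X$, and let $X'$ contain one normalized difference $(u-v)/\|u-v\|$ for each unordered pair of distinct points of $X$. Thus $|X'|\le n^2/2$. Let ${\cal E}_1$ be the event that $|\Dh(x)|\le\frac32p\lambda$ for every unit vector $x\in\R^d$. Let ${\cal E}_2$ be the event that $|\Dl(x)|\le3p\lambda$ for every $x\in X'$.

\begin{claim}
If ${\cal E}_1$ and ${\cal E}_2$ both occur, then $A$ is an $\eps$-JL matrix for $X$.
\end{claim}
\begin{proof}
For $x\in X'$ we have $\bigl|\|Ax\|^2-1\bigr|=2|\Dh(x)+\Dl(x)|\le9p\lambda\le\eps$. Now use linearity.
\end{proof}

Theorem~\ref{th:main} therefore follows from a union bound and the next two claims, as $1/d+1/n\le2/D$.

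\begin{claim}\label{c:heavy}
$\Pr[{\cal E}_1]\ge1-1/d$.
\end{claim}
\begin{proof}
If $d>n$, then $\lambda=1$ and no unit vector has a heavy pair. So assume $D=d$. For $i<j$, the number $B$ of rows in which both $a_i$ and $a_j$ are non-zero is binomial with parameters $s$ and $p$, and $|\dotp{a_i}{a_j}|\le B/s$. By Markov's inequality for $e^B$ and \eqref{eq:params},
\[
  \Pr[B>3sp]\le e^{-3sp}\bigl(1+(e-1)p\bigr)^s\le e^{-sp}\le d^{-3}.
\]
Hence with probability at least $1-1/d$ we have $|\dotp{a_i}{a_j}|\le3p$ for all $i<j$. A heavy pair satisfies $|x_ix_j|\le\lambda x_i^2x_j^2$, so in that case every unit vector $x$ has
\[
  |\Dh(x)|\le3p\lambda\sum_{i<j}x_i^2x_j^2\le\tfrac32p\lambda.\qedhere
\]
\end{proof}

\begin{claim}\label{c:light}
$\Pr[{\cal E}_2]\ge1-1/n$.
\end{claim}

We derive this claim from the following estimate, which is proved last.

\begin{lemma}\label{l:mgf}
For every unit vector $x\in\R^d$ and either choice of sign, $\E\bigl[e^{\pm\lambda s\Dl(x)}\bigr]\le e^{2sp\lambda^2}$.
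\end{lemma}

\begin{proof}[Proof of Claim~\ref{c:light}]
By Markov's inequality, Lemma~\ref{l:mgf} and \eqref{eq:params},
\[
  \Pr\bigl[|\Dl(x)|>3p\lambda\bigr]\le2e^{-3sp\lambda^2}e^{2sp\lambda^2}\le2n^{-3}.
\]
Sum this over the at most $n^2/2$ vectors $x\in X'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:mgf}]
Negating a column does not change the distribution of $A$, and negating a coordinate of $x$ does not change $L_x$. We may therefore assume that all $x_i\ge0$. For $y\in\R^d$ define
\[
  Q(y)=\sum_{(i,j)\in L_x}x_ix_jy_iy_j
  \qquad\text{and expand}\qquad
  e^{\lambda Q(y)}=\sum_{\alpha\in\mathbb{Z}_{\ge0}^d}w_\alpha y^\alpha,
\]
where $y^\alpha=\prod_iy_i^{\alpha_i}$. The coefficients $w_\alpha$ are non-negative and have a finite sum. As $Q$ is homogeneous, $e^{-\lambda Q(y)}$ has the same coefficients up to sign. Call $\alpha$ \emph{even} if all its entries are even.

Consider a monomial in $v$ distinct entries $\xi_{ri}$. If two of these entries share a column and a block, the monomial is always zero. Otherwise the entries are independent, and its expectation is $p^v$ if all exponents are even and zero if not. Now $s\Dl(x)=\sum_{r=1}^mQ(\xi_r)$, where $\xi_r=(\xi_{r1},\dots,\xi_{rd})$. Multiplying out and taking expectations term by term gives
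\begin{equation}\label{eq:W}
  \E\bigl[e^{\pm\lambda s\Dl(x)}\bigr]=\E\Bigl[\prod_{r=1}^me^{\pm\lambda Q(\xi_r)}\Bigr]\le W^m,
  \qquad\text{where}\qquad
  W=\sum_{\alpha\text{ even}}w_\alpha\,p^{\|\alpha\|_0}.
\end{equation}
We split $W$ according to the number $\|\alpha\|_0$ of variables in $y^\alpha$.

\medskip\noindent\emph{At most two variables.}
Each term of $Q$ contains two distinct variables. So the only terms of $e^{\lambda Q(y)}$ in at most two variables are the constant $1$ and the powers $(\lambda x_ix_jy_iy_j)^k/k!$ with $(i,j)\in L_x$ and $k\ge1$. Light pairs have $\lambda x_ix_j\le1$, and $\cosh t-1\le t^2$ for $|t|\le1$. The contribution of these terms to $W$ is thus
\begin{equation}\label{eq:two}
  1+p^2\sum_{(i,j)\in L_x}\bigl(\cosh(\lambda x_ix_j)-1\bigr)
  \le1+p^2\lambda^2\sum_{i<j}x_i^2x_j^2\le1+\tfrac12p^2\lambda^2.
\end{equation}

\medskip\noindent\emph{At least three variables.}
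Let $g\in\R^d$ have independent Gaussian coordinates with mean $0$ and variance $1/(2\lambda)$. For every $k\ge1$,
\[
  \E\bigl[g_i^{2k}\bigr]=\frac{1\cdot3\cdots(2k-1)}{(2\lambda)^k}\ge\frac{k!}{(2\lambda)^k}\ge e^{-2\lambda}\ge p^{1/3},
\]
using $e^t\ge t^k/k!$ for $t\ge0$, and $p\le e^{-6\lambda}$ from \eqref{eq:params}. Hence an even $\alpha$ with $v=\|\alpha\|_0\ge3$ satisfies
\[
  p^v\le p^2\cdot p^{v/3}\le p^2\,\E[g^\alpha].
\]
Every $\E[g^\alpha]$ is non-negative, and it is zero unless $\alpha$ is even. Grouping monomials by degree, we see that the terms with $\|\alpha\|_0\ge3$ contribute to $W$ at most
\begin{equation}\label{eq:three}
  p^2\sum_{\alpha}w_\alpha\E[g^\alpha]
  =p^2\sum_{q\ge0}\frac{\lambda^q}{q!}\,\E\bigl[Q(g)^q\bigr]
  \le p^2\sum_{q\ge0}\frac{\lambda^q}{q!}\,\E\Bigl[\bigl(\tfrac12\dotp{x}{g}^2\bigr)^q\Bigr]
  =p^2\,\E\bigl[e^{\lambda\dotp{x}{g}^2/2}\bigr]=\sqrt2\,p^2.
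\end{equation}
The inequality holds monomial by monomial, because both $Q(y)$ and $\frac12\dotp{x}{y}^2-Q(y)$ have non-negative coefficients. The step after it is monotone convergence. For the last step, $N=\sqrt{2\lambda}\,\dotp{x}{g}$ is a standard Gaussian and $\E[e^{N^2/4}]=\sqrt2$.

\medskip
Adding \eqref{eq:two} and \eqref{eq:three} and using $\lambda\ge1$ gives $W\le1+2p^2\lambda^2$. Therefore $W^m\le e^{2mp^2\lambda^2}=e^{2sp\lambda^2}$, and the lemma follows from \eqref{eq:W}.
\end{proof}

\end{document}
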